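\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bx}{\mathbf{X}}

\title{A short proof of the Morvai--Weiss theorem\\ on sequential prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Morvai and Weiss that a single
predictor $\hat R_i$, computed from $X_0,\ldots,X_{i-1}$, satisfies
\[
\lim_{t\to\infty}\frac1t\sum_{i=1}^t
|\hat R_i-E(X_i|X_0,\ldots,X_{i-1})|^p=0\qquad\mbox{a.s.}
\]
for every stationary ergodic real process which is in $L^p$ if $1<p<\infty$,
and in $L\log^+L$ if $p=1$. One weak type inequality, obtained from a second
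moment computation, covers all exponents at once. The inequalities of Davis and
Burkholder are not needed.
\end{abstract}

\section{Introduction}

An observer who has seen the values $X_0^{n-1}=(X_0,\ldots,X_{n-1})$ of a
stationary ergodic process, and does not know its law, would like to estimate
$E(X_n|X_0^{n-1})$. By results of Bailey \cite{Bailey} and Ryabko
\cite{Ryabko}, no rule makes the error tend to zero almost surely for all binary
processes. The backward problem, in which a growing piece of the past is used to
estimate $E(X_0|X_{-\infty}^{-1})$, can be solved. Ornstein \cite{Ornstein} did
this for finite alphabets. Morvai \cite{Thesis} and Morvai, Yakowitz and
Gy\"orfi \cite{MYG} found a simple scheme for bounded processes, and unbounded
processes are treated by Algoet \cite{Algoet} and Gy\"orfi et al.\ \cite{GKKW}.

Bailey also saw that shifting a backward scheme produces a predictor whose
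errors vanish in Ces\`aro mean. For unbounded processes, Nobel \cite{Nobel} and
Gy\"orfi and Ottucs\'ak \cite{GO} obtained Ces\`aro consistency by mixing
experts, at the price of extra moments. Morvai and Weiss \cite[Theorem 1]{MW}
removed the extra moments. They proved that the shifted scheme of \cite{MYG}
works under an $L^p$ condition when the error is measured with exponent $p>1$,
and under an $L\log^+L$ condition when $p=1$.

The difficulty in their theorem is to dominate the supremum of the backward
estimates. In \cite{MW} this is reduced to moment bounds for averages of
martingale differences, and three cases are distinguished. For $p=1$ a theorem
of Elton \cite{Elton} is extended, using his lemmas and Davis' inequality. For
$1<p\le2$ the von Bahr--Esseen inequality is combined with a blocking argument.
For $p>2$ the Dharmadhikari--Fabian--Jogdeo inequality is used. A remark in
\cite{MW}, due to the referee, gets the maximal bound in the last two cases from
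Burkholder's inequality. This is the simplest earlier proof that we know.

Our aim is to prove the same theorem, for the same predictor, with no division
into cases and none of these inequalities. Each observation averaged by the
scheme has the same conditional \emph{distribution} as $X_0$. We may therefore
truncate the observations before centering them and still control their
conditional means. Truncating the $j$th one at height $aj$, with $a$ a free
parameter, leaves a single $L^2$ martingale. It yields the convergence of the
backward estimates, and also a tail bound for their supremum at a level
proportional to $a$. Both need only integrability. The exponent $p$ first
appears when the tail bound is integrated.

The devices are classical. The truncation is Kolmogorov's. Berti, Pratelli and
Rigo \cite[Theorem 2.2]{BPR} used it to prove a strong law for conditionally
identically distributed sequences, and the convergence half of our
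Proposition~\ref{averages} is their argument, adapted to allow quantization.
The passage from a weak type inequality to $L^p$ and $L\log^+L$ bounds is
Wiener's \cite{Wiener}. As in \cite{MW}, we begin with the recurrence identity
of \cite{MYG} and finish with Maker's ergodic argument \cite{Maker}; both are
proved here. Our contribution is the weak type inequality for the scheme, which
takes the place of the moment estimates in the appendix of \cite{MW}.

We assume only the Borel--Cantelli lemma, the theorems of Poincar\'e and
Birkhoff, and three textbook facts about martingales:
\begin{itemize}
\item Doob's inequality $aP(\sup_nS_n>a)\le\sup_nES_n$, for a nonnegative
submartingale $S_n$ and $a>0$;
\item the almost sure convergence of martingales bounded in $L^2$;
\item L\'evy's theorem that $E(V|\F_n)\to E(V|\F_\infty)$ almost surely if $V$
is integrable and $\F_n\uparrow\F_\infty$.
\end{itemize}

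Section 2 contains the theorem, and Section 3 records what the proof gives for
processes that are merely integrable. The two propositions on which it rests are
proved in the Appendix.

\section{The main result}

We realize the process $\{X_n\}$ as the coordinates on $\R^{\mathbb Z}$, with
the shift $T$ acting by $X_n\circ T=X_{n+1}$. Write $X_i^j=(X_i,\ldots,X_j)$ and
$\bx^-=X_{-\infty}^{-1}$. The quantizer
\[
G_k(x)=\operatorname{sgn}(x)\,2^{-k}\lfloor2^k|x|\rfloor
\]
rounds toward zero, and is applied to words letter by letter. It satisfies
\[
|G_k(x)|\le|x|,\qquad|G_k(x)-x|\le2^{-k},\qquad G_i\circ G_k=G_i\quad(i\le k).
\]
Starting from $\lambda_0=1$, define for $k=1,2,\ldots$ a word, the distance back
to its previous occurrence, and a new length:
\begin{align*}
B(k)&=G_k(X_{-\lambda_{k-1}}^{-1}),\\
\tau_k&=\min\{t>0:G_k(X_{-\lambda_{k-1}-t}^{-1-t})=B(k)\},\\
\lambda_k&=\lambda_{k-1}+\tau_k.
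\end{align*}
With $R_0=0$ and $\kappa_t=\max\{k\ge0:\lambda_k\le t\}$, set, for $k,t\ge1$,
\[
R_k=\frac1k\sum_{j=1}^kX_{-\tau_j},\qquad
\hat R_{-t}=R_{\kappa_t},\qquad
\hat R_t=\hat R_{-t}\circ T^t.
\]
The backward estimate $\hat R_{-t}$ depends only on $X_{-t}^{-1}$, so the
predictor $\hat R_t$ depends only on $X_0^{t-1}$. The following statement
comprises all four assertions of Theorem 1 in \cite{MW}.

\begin{theorem}[Morvai and Weiss]\label{main}
Let $\{X_n\}$ be a real valued stationary ergodic process and let
$1\le p<\infty$. Suppose that $E(|X_0|\log^+|X_0|)<\infty$ if $p=1$, and that
$E|X_0|^p<\infty$ if $p>1$. Then
\begin{equation}\label{first}
\lim_{t\to\infty}\frac1t\sum_{i=1}^t|\hat R_i-E(X_i|X_0^{i-1})|^p=0
\qquad\mbox{a.s.}
\end{equation}
and
\begin{equation}\label{second}
\lim_{t\to\infty}\frac1t\sum_{i=1}^t|\hat R_i-X_i|^p
=E\bigl(|E(X_0|\bx^-)-X_0|^p\bigr)\qquad\mbox{a.s.}
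\end{equation}
\end{theorem}

\begin{proof}
I. \emph{The backward scheme.} Put
\[
\F_j=\sigma(B(j)),\qquad Y_j=G_j(X_{-\tau_j}),\qquad
\bar Y_k=\frac1k\sum_{j=1}^kY_j,\qquad Y^*=\sup_k|\bar Y_k|.
\]
By Proposition~\ref{recurrence} in the Appendix, the $\tau_j$ are finite,
$\F_j\uparrow\sigma(\bx^-)$, and $Y_j$ is $\F_{j+1}$-measurable with the same
conditional distribution given $\F_j$ as $G_j(X_0)$.
Proposition~\ref{averages}, with $V=X_0$ and $V_j=G_j(X_0)$, then shows that
$\bar Y_k\to E(X_0|\bx^-)$ almost surely and that $Z=Y^*$ satisfies
\begin{equation}\label{tail}
P(Z>4a)\le\frac5a\,E(|X_0|-a)^+\qquad\mbox{for all }a>0.
\end{equation}
Since $|R_k-\bar Y_k|\le k^{-1}\sum_j2^{-j}\le1/k$ and $\kappa_t\to\infty$, we
get
\begin{equation}\label{backward}
\hat R_{-t}\to E(X_0|\bx^-)\quad\mbox{and}\quad
\sup_t|\hat R_{-t}|\le1+Y^*\qquad\mbox{a.s.}
\end{equation}

II. \emph{Domination.} The variable $M=\sup_t|E(X_0|X_{-t}^{-1})|$ is at most
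$a+\sup_tE((|X_0|-a)^+|X_{-t}^{-1})$, so by Doob's inequality (\ref{tail}) holds
for $Z=M$ too. For any $Z\ge0$ satisfying (\ref{tail}), Fubini's theorem gives
\begin{equation}\label{moment}
E(Z/4)^p\le1+\int_1^\infty pa^{p-1}P(Z>4a)\,da
\le1+5p\,E\biggl(|X_0|\int_1^{\max(1,|X_0|)}a^{p-2}\,da\biggr).
\end{equation}
The inner integral equals $\log^+|X_0|$ if $p=1$, and is at most
$|X_0|^{p-1}/(p-1)$ if $p>1$. Hence $H=(1+Y^*+M+|X_0|)^p$ is integrable.

III. \emph{Shifting.} Let $F_i$ stand for either of
\[
|\hat R_{-i}-E(X_0|X_{-i}^{-1})|^p,\qquad|\hat R_{-i}-X_0|^p.
\]
Then $F_i\circ T^i$ is the $i$th term in (\ref{first}) or (\ref{second}),
respectively. By (\ref{backward}) and L\'evy's theorem, $0\le F_i\le H$ and
$F_i\to F$ almost surely, where $F=0$ or $F=|E(X_0|\bx^-)-X_0|^p$. Birkhoff's
theorem, applied to $D_n=\sup_{i\ge n}|F_i-F|\le H$, shows that for every $n$,
\[
\limsup_{t\to\infty}\frac1t\sum_{i=1}^t|F_i-F|\circ T^i\le ED_n
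\qquad\mbox{a.s.}
\]
By dominated convergence $ED_n\to0$. Thus the averages of $F_i\circ T^i$ have
the same limit as those of $F\circ T^i$, namely $EF$. This gives (\ref{first})
and (\ref{second}).
\end{proof}

\section{Integrability is enough below exponent one}

According to Theorem 3 of \cite{MW}, which we neither use nor reprove, no scheme
satisfies (\ref{first}) with $p=1$ for all integrable processes. Because the
moment hypothesis entered our argument only at the end, smaller exponents come
at no further cost.

\begin{theorem}\label{small}
Let $\{X_n\}$ be a real valued stationary ergodic process with $E|X_0|<\infty$.
Then $\hat R_{-t}\to E(X_0|\bx^-)$ almost surely, and {\rm(\ref{first})} and
{\rm(\ref{second})} hold for every $0<p<1$.
\end{theorem}

\begin{proof}
Step I above uses only integrability. For $0<p<1$ the inner integral in
(\ref{moment}) is at most $1/(1-p)$. So $H$ is integrable, and Step III applies
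unchanged.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The first proposition is a version of Lemma 1 of Morvai, Yakowitz and Gy\"orfi
\cite{MYG}, and the idea of the proof is the same: the first return map to a set
preserves the measure on that set. We ignore null sets throughout.

\begin{proposition}\label{recurrence}
Let $\{X_n\}$ be stationary. Then every $\tau_j$ is finite, the $\sigma$-fields
$\F_j=\sigma(B(j))$ increase to $\sigma(\bx^-)$, and $G_j(X_{-\tau_j})$ is
$\F_{j+1}$-measurable. Given $\F_j$, the variables $X_{-\tau_j}$ and $X_0$ have
the same conditional distribution.
\end{proposition}

\begin{proof}
Suppose inductively that $\tau_1,\ldots,\tau_{j-1}$ are finite. For $i<j$, the
search for $\tau_i$ inspects only $G_i(X_{-\lambda_i}^{-1})$, and this word can
be read from $B(j)$ because $\lambda_i\le\lambda_{j-1}$ and $G_i=G_i\circ G_j$.
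This has two consequences. First, $B(j)$ determines $\tau_i$, $B(i)$ and
$G_i(X_{-\tau_i})$ for $i<j$. Second, let $w$ be one of the countably many
values of $B(j)$, and let $m$ be its length. The first $j-1$ searches run in the
same way at all points of the cylinder
\[
A=\{G_j(X_{-m}^{-1})=w\},
\]
and therefore $\{B(j)=w\}=A$.

For $\omega\in A$, the time $\tau_j$ is the least $t>0$ with
$T^{-t}\omega\in A$. Let $\rho$ be the least $t>0$ with $T^t\omega\in A$. By
Poincar\'e's recurrence theorem both are finite almost everywhere on $A$, which
completes the induction. The map $T^{-t}$ carries $A\cap\{\tau_j=t\}$ onto
$A\cap\{\rho=t\}$. Hence, for every Borel set $C$,
\[
P(A,\ \tau_j=t,\ X_{-t}\in C)=P(A,\ \rho=t,\ X_0\in C).
\]
Summing over $t$ gives the equality of the conditional distributions.

Finally, $\lambda_{j-1}\ge j$, so $G_j(X_{-n})$ is $\F_j$-measurable for
$1\le n\le j$. Since $G_j(X_{-n})\to X_{-n}$, the $\F_j$ generate
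$\sigma(\bx^-)$.
\end{proof}

The second proposition contains the weak type inequality.

\begin{proposition}\label{averages}
Let $\F_j\uparrow\F_\infty$ be $\sigma$-fields, let $V$ be integrable, and let
$V_j\to V$ almost surely with $|V_j|\le|V|$. Suppose that $Y_j$ is
$\F_{j+1}$-measurable and has the same conditional distribution given $\F_j$ as
$V_j$. Put $\bar Y_k=k^{-1}\sum_{j=1}^kY_j$ and $Y^*=\sup_k|\bar Y_k|$. Then
\begin{equation}\label{slln}
\bar Y_k\to E(V|\F_\infty)\qquad\mbox{a.s.}
\end{equation}
and
\begin{equation}\label{weak}
P(Y^*>4a)\le\frac5a\,E(|V|-a)^+\qquad\mbox{for all }a>0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $a>0$ and let $c_j(x)$ be the point of $[-aj,aj]$ nearest to $x$. Define
\[
m_j=E(c_j(Y_j)|\F_j)=E(c_j(V_j)|\F_j),\qquad
N_k=\sum_{j=1}^k\frac{c_j(Y_j)-m_j}{j},\qquad N_0=0.
\]
Then $(N_k,\F_{k+1})$ is a martingale, and summation by parts gives
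\begin{equation}\label{parts}
\frac1k\sum_{j=1}^kc_j(Y_j)
=\frac1k\sum_{j=1}^km_j+N_k-\frac1k\sum_{j=0}^{k-1}N_j.
\end{equation}
The one estimate that we need is
\[
\sum_{j=1}^\infty\frac{E(c_j(Y_j)^2)}{(aj)^2}
\le E\sum_{j=1}^\infty\min\biggl(1,\frac{V^2}{(aj)^2}\biggr)
\le E\int_0^\infty\min\biggl(1,\frac{V^2}{(as)^2}\biggr)\,ds
=\frac{2E|V|}{a}.
\]
The $j$th term on the left bounds both $P(|Y_j|>aj)$ and
$a^{-2}E(N_j-N_{j-1})^2$. As martingale increments are orthogonal,
\begin{equation}\label{both}
\sum_{j=1}^\infty P(c_j(Y_j)\ne Y_j)\le\frac{2E|V|}{a},\qquad
\frac1{a^2}\sup_kEN_k^2\le\frac{2E|V|}{a}.
\end{equation}

We first prove (\ref{slln}). By (\ref{both}), almost surely $c_j(Y_j)=Y_j$ for
all large $j$ and $N_k$ converges. In view of (\ref{parts}), it remains to see
that $m_j\to E(V|\F_\infty)$. The variables
$\Delta_n=\sup_{j\ge n}|c_j(V_j)-V|$ are at most $2|V|$ and decrease to zero. So
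L\'evy's theorem gives, almost surely,
\[
\limsup_{j\to\infty}|m_j-E(V|\F_\infty)|\le E(\Delta_n|\F_\infty)\downarrow0
\qquad(n\to\infty).
\]

For (\ref{weak}), consider the three events
\[
\{c_j(Y_j)\ne Y_j\mbox{ for some }j\},\qquad
\Bigl\{\sup_kN_k^2>a^2\Bigr\},\qquad
\Bigl\{\sup_jE(|V|\mid\F_j)>a\Bigr\}.
\]
By (\ref{both}) and Doob's inequality, their probabilities are at most
$2E|V|/a$, $2E|V|/a$ and $E|V|/a$. If none of them occurs, then all $|m_j|$ and
$|N_k|$ are at most $a$, and (\ref{parts}) shows that $Y^*\le3a$. Thus
\begin{equation}\label{weak1}
P(Y^*>3a)\le\frac5a\,E|V|.
\end{equation}
The function $h(x)=(|x|-a)^+$ is continuous and nondecreasing in $|x|$, so
$h(Y_j)$, $h(V_j)$ and $h(V)$ also satisfy the hypotheses of the proposition.
Since $|Y_j|\le a+h(Y_j)$, applying (\ref{weak1}) to them gives (\ref{weak}).
\end{proof}

\begin{remark}
Elton \cite{Elton} constructed identically distributed integrable martingale
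differences whose averages diverge almost surely. Information on marginal
distributions, which is what the appendix of \cite{MW} works from, therefore
cannot give (\ref{slln}) under integrability alone. The conditional hypothesis
enters through the identity $m_j=E(c_j(V_j)|\F_j)$. Thanks to it, the part of
$Y_j$ removed by the truncation never has to be centered or estimated in norm;
only the probability that it is nonzero matters.
\end{remark}

\end{document}
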